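\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{aux}[para]{\it Auxiliary result}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vpi}{\varpi}
\newcommand{\fro}{\mathfrak o}
\newcommand{\frm}{\mathfrak m}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frU}{\mathfrak U}
\newcommand{\frV}{\mathfrak V}
\newcommand{\frW}{\mathfrak W}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\ocI}{\overline{\mathcal I}}
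\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sR}{\mathscr R}
\newcommand{\hsD}{\widehat{\mathscr D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\der}{\partial}
\newcommand{\pr}{{\rm pr}}
\newcommand{\spe}{{\rm sp}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Differential operators of arbitrary congruence level]{Arithmetic differential operators of arbitrary congruence level on formal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a formal model $\frX_0$, with arbitrary singularities, of a smooth rigid analytic space over a discretely valued field of mixed characteristic, and an admissible blow-up $\frX\to\frX_0$. In the first part we use Hasse--Schmidt derivations to construct a coherent sheaf of rings $\sD^\dagger_{\frX,k}$ for every integer $k\ge 0$, and we prove local and global Theorems A and B for it. Huyghe, Schmidt and Strauch obtained these results for smooth $\frX_0$ and large $k$. In the second part we determine exactly the levels $k$ at which their invariance theorem holds. The threshold can be arbitrarily far below their bound. Below the threshold, no sheaf of rings on $\frX$ which contains the functions and acts on them has direct image $\sD^\dagger_{\frX_0,k}$.
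\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $L$ of characteristic $0$ and residue characteristic $p>0$, with valuation ring $\fro$ and prime element $\vpi$. Given a smooth formal $\fro$-scheme $\frX_0$ and an admissible blow-up $\pr:\frX\to\frX_0$, Huyghe, Schmidt and Strauch \cite{HSS} constructed sheaves $\sD^\dagger_{\frX,k}$ of arithmetic differential operators of congruence level $k$. These extend the sheaves of Berthelot \cite{Be}, and those of Patel, Schmidt and Strauch \cite{PSS} on semistable models of the projective line. They are given by the formula
\begin{equation}\label{HSSformula}
\varinjlim_m\ \bigl(\pr^*\sD^{(k,m)}_{\frX_0}\bigr)^{\wedge}\otimes\Q ,
\end{equation}
where $\sD^{(k,m)}_{\frX_0}$ has the local basis $\vpi^{k|\nu|}\der^{\langle\nu\rangle}$ and the $\der^{\langle\nu\rangle}$ are Berthelot's operators of level $m$. The main results of \cite{HSS} are the coherence of these sheaves, Theorems A and B, and the invariance theorem, by which the category of coherent modules does not depend on $\frX$. They rest on two hypotheses. The formal scheme $\frX_0$ has to be smooth, and one needs $k\ge k_\frX$, where $k_\frX$ is the least $k$ such that $\frX$ is the blow-up of an ideal containing $\vpi^k$.

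\vskip8pt

In this paper we remove both hypotheses from the construction, from the coherence theorem and from Theorems A and B, and we find the exact range of the invariance theorem.

\vskip8pt

Let us describe the construction. We only assume that the generic fibre of $\frX_0$ is smooth. Consider the Hasse--Schmidt derivations of the normalization of $\frX_0$ which are trivial modulo $\vpi^k$ and lift to the normalization of $\frX$. We denote their collection by $\sH_{\frX,k}$. Their coefficients of weight at most $p^m$ generate, together with the functions, a sheaf of rings $\sD^{(k,m)}_\frX$, and we put
$$\sD^\dagger_{\frX,k}=\varinjlim_m\hsD^{(k,m)}_{\frX}\otimes\Q .$$
Let $\kappa_\frX$ be the least $k\ge0$ with $\sH_{\frX,k}=\sH_{\frX_0,k}$. One has $\kappa_\frX\le k_\frX$. If $\frX_0$ is smooth and $k\ge\kappa_\frX$, our sheaf is \eqref{HSSformula}, cf.\ \ref{comparison}. If $\frX=\frX_0$ is strictly semistable and $k=0$, it is the sheaf of logarithmic arithmetic differential operators, cf.\ \ref{ex_log}. Our main results hold \emph{for every $\frX_0$, every $\frX$ and every $k\ge0$}.

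\vskip5pt

\begin{enumerate}
\item[(I)] {\it The sheaf $\sD^\dagger_{\frX,k}$ is coherent, and it is flat over $\sD^\dagger_{\frX,k+1}$. Theorems A and B hold for it on every affine open of $\frX$, and on all of $\frX$ if $\frX_0$ is affine} (\ref{flat}, \ref{localAB}, \ref{globalAB}).

\vskip5pt

\item[(II)] {\it Let $\pi:\frX'\to\frX$ be a morphism of admissible blow-ups. Then $\pi_*$ is an equivalence from coherent $\sD^\dagger_{\frX',k}$-modules to coherent $\pi_*\sD^\dagger_{\frX',k}$-modules, and the higher direct images vanish. There is a canonical flat homomorphism $\pi_*\sD^\dagger_{\frX',k}\to\sD^\dagger_{\frX,k}$, and it is an isomorphism if and only if $\sH_{\frX',k}=\sH_{\frX,k}$} (\ref{globalAB}, \ref{sharp}).

\vskip5pt

\item[(III)] {\it In particular, $\pr_*\sD^\dagger_{\frX,k}=\sD^\dagger_{\frX_0,k}$ if and only if $k\ge\kappa_\frX$. For $k<\kappa_\frX$, the action of $\pr^{-1}\cO_{\frX_0,\Q}$ on $\cO_{\frX,\Q}$ has no extension to $\pr^{-1}\sD^\dagger_{\frX_0,k}$, continuous or not} (\ref{sharp}).
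\end{enumerate}

\vskip5pt

By the last assertion, the range $k\ge\kappa_\frX$ cannot be enlarged by choosing another sheaf of operators on $\frX$. For smooth $\frX_0$ it is also exactly the range in which \eqref{HSSformula} is a sheaf of rings, so that a different definition is unavoidable for smaller $k$. In that case $k\ge\kappa_\frX$ means that the specialization map of $\frX$ is constant on open polydiscs of radius $|\vpi|^k$, cf.\ \ref{smoothcase}. For each $n\ge1$ there is a blow-up of the affine line with $\kappa_\frX=1$ and $k_\frX=n$, cf.\ \ref{ex_gap}.

\vskip8pt

No local basis is available for our sheaves, so the computations in coordinates of \cite{Be,HSS} have to be replaced. There are two main points. First, the commutator of two coefficients of weight at most $p^m$ can be expressed by coefficients of weight at most $p^m$, with smaller total weight (\ref{relations}). This gives noetherianity and flatness. Second, these coefficients generate coherent $\cO$-modules (\ref{approx}). This follows from the approximation theorems of Artin--Popescu and Elkik.

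\vskip8pt

Several ideas come from earlier work. Narv\'aez Macarro \cite{NM} defined an enveloping algebra of the multivariate Hasse--Schmidt derivations of any algebra and proved that its graded ring is commutative. Lemma \ref{relations} is a variant of this which keeps track of the level. The coherence of the sheaf of integrable derivations, for schemes of finite type over an algebraically closed field of characteristic $p$, is a theorem of Miyamoto \cite{Mi}. Our proof of flatness builds on the method of \cite[3.5.3]{Be} and \cite[5.3]{Em}, and our proof of invariance follows the plan of \cite[2.2, 2.3]{HSS}. Berthelot's rings have been extended under other smoothness conditions in \cite{Mo,CV,Cr}.

On the rigid analytic side, Ardakov and Wadsley \cite{AW1} and Bode \cite{Bo} work with Lie lattices, which corresponds to the level $m=0$. Bode allows lattices which are not projective. Our sheaves give back their theory in the limit $k\to\infty$, cf.\ \ref{coadm}. The closest antecedent of $\kappa_\frX$ known to us is in \cite[\S\S2--3]{AW2}, where completed rings of differential operators on affinoid subdomains of the line are studied for all radii above a spectral bound.

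\vskip8pt

{\it Notations and Conventions.} Throughout, $\frX_0$ is a quasi-compact admissible formal $\fro$-scheme whose generic fibre $X$ is smooth over $L$. A \emph{blow-up} is an admissible blow-up of $\frX_0$, with structure map $\pr$. Morphisms of blow-ups are taken over $\frX_0$. The generic fibres of open subsets $\frU,\frV$ are written $U,V\subset X$. An affine open of a blow-up is \emph{small} if it maps into an affine open of $\frX_0$.

For a blow-up $\frX$ we let $\cA_\frX=\spe_*\cO^\circ_X$ be the sheaf of power-bounded functions. It is the normalization of $\cO_\frX$, hence a coherent $\cO_\frX$-algebra (cf.\ \cite[6.4.1]{BGR}). One has $\pi_*\cA_{\frX'}=\cA_\frX$ for each morphism $\pi:\frX'\to\frX$. We write $\sD_X=\bigcup_n\sD_{X,n}$ for the differential operators of finite order on $X$. If $B=\cA_\frX(\frV)$ with $\frV$ affine, then $\Diff_n(B)\subset\sD_{X,n}(V)$ denotes the set of operators preserving $B$. This is a finite $B$-module, because such an operator is determined by its values on the monomials of degree $\le n$ in topological generators of $B$.

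Completions are $\vpi$-adic, $M_\Q=M\otimes\Q$, and noetherian means left and right noetherian. Modules are left modules unless we say otherwise. We write $\bar\frm\subset\bar\fro$ for the maximal ideal and the valuation ring of an algebraic closure $\bar L$.

\section{Arithmetic differential operators of any congruence level}

\subsection{The main construction}

\begin{para}{\it Hasse--Schmidt derivations.}
Let $U\subset X$ be an admissible open and let $u=(u_1,\dots,u_r)$ be central variables. A \emph{Hasse--Schmidt derivation} on $U$ is a series $\sigma=\sigma(u)=\sum_\alpha\sigma_\alpha u^\alpha\in\sD_X(U)[[u]]$ with $\sigma_0=1$ such that
$$\cO_U\to\cO_U[[u]],\qquad f\mapsto\sigma[f]:=\sum_\alpha\sigma_\alpha(f)u^\alpha$$
is a ring homomorphism. This condition amounts to the identity of operators
\begin{equation}\label{leibniz}
\sigma\cdot f=\sigma[f]\cdot\sigma .
\end{equation}
For fixed $u$ these series form a group under multiplication. If we substitute for the $u_i$ polynomials over $\Z$ without constant term, we obtain again a Hasse--Schmidt derivation. If $U$ has \'etale coordinates $x=(x_1,\dots,x_d)$ and $\der^{[\nu]}=\der^\nu/\nu!$, Taylor's formula gives
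\begin{equation}\label{taylor}
\sigma=\sum_\nu(\sigma[x]-x)^\nu\der^{[\nu]} .
\end{equation}
If $U=\Spm A$, every homomorphism of $\fro$-algebras $A^\circ\to A^\circ[[u]]$ which lifts the identity comes from a Hasse--Schmidt derivation. Indeed, its coefficients are continuous differential operators by \eqref{leibniz}, and multiplicativity can be tested on the completed local rings.

Let $\frV$ be an open of a blow-up $\frX$ with $V\subset U$. We call $\sigma$ \emph{integral on $\frV$} if its coefficients preserve $\cA_\frX|_\frV$. For affine $\frV$ it suffices that they preserve $B=\cA_\frX(\frV)$, since then $\sigma[f]$ is a unit of $B\langle 1/f\rangle[[u]]$ for each $f\in B$. In the same way, a congruence $\sigma\equiv1\bmod\vpi^k$ on $\cA_\frX|_\frV$ can be tested on $B$.
\end{para}

Part (i) of the next lemma is a case of a theorem of Seidenberg \cite{Se}.

\begin{lemma}\label{norm}
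Let $\sigma$ be a Hasse--Schmidt derivation on an affinoid $V=\Spm A$.
\begin{enumerate}
\item[(i)] If $\sigma$ maps an open subring of $A^\circ$ into $A^\circ[[u]]$, then it maps $A^\circ$ into $A^\circ[[u]]$.
\item[(ii)] In that case $\sigma[g]/g\in A^\circ[[u]]$ for all $g\in A^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in V$ and a series with bounded coefficients in $A$, put $\|\sum b_\alpha u^\alpha\|_z=\sup|b_\alpha(z)|$. This seminorm is multiplicative by Gauss's lemma. For $b\in A^\circ$ the numbers $\|\sigma[b]\|_z^n=\|\sigma[b^n]\|_z$ are bounded in $n$, which gives (i). The series $\sigma[g]/g$ and its inverse $g\,\sigma[g^{-1}]$ have bounded coefficients and constant term $1$. Both have seminorm $\ge1$, hence equal to $1$.
\end{proof}

Let $\frX$ be the blow-up of an open ideal $\cI$. We put $\ocI=\pr_*(\cI\cA_\frX)$. This is a coherent open ideal of $\cA_{\frX_0}$, namely the integral closure of $\cI\cA_{\frX_0}$.

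\begin{lemma}\label{ideal}
Let $\frU\subset\frX_0$ be affine, $I=\cI(\frU)$, $J=\ocI(\frU)$, and let $\sigma$ be integral on $\frU$. The following are equivalent:
{\rm (a)} $\sigma$ is integral on $\pr^{-1}\frU$;
{\rm (b)} $\sigma$ maps $J$ into $J[[u]]$;
{\rm (c)} $\sigma$ maps $I$ into $J[[u]]$.
\end{lemma}

\begin{proof}
The formal scheme $\pr^{-1}\frU$ is covered by the affine charts $\frV_g$, $g\in I$. The ring $\cO(\frV_g)$ is topologically generated over $\cO(\frU)$ by the quotients $g'/g$ with $g'\in I$, and $g$ is a unit on $V_g$. If (a) holds, then $\sigma$ preserves $g\cA_\frX|_{\frV_g}$ by \ref{norm}(ii). This gives (b), and (b) implies (c). If (c) holds, then $\sigma[g']/g\in\cA_\frX(\frV_g)[[u]]$ for all $g'\in I$, and for $g'=g$ this series is a unit. So $\sigma[g'/g]\in\cA_\frX(\frV_g)[[u]]$. Now (a) follows by continuity and \ref{norm}(i).
\end{proof}

\begin{dfn}
Let $k\ge0$ and let $\frU\subset\frX_0$ be open. We denote by $\sH_{\frX,k}(\frU)$ the collection of Hasse--Schmidt derivations on $U$, in any finite set of variables, which are integral on $\pr^{-1}\frU$ and act trivially on $(\cA_{\frX_0}/\vpi^k)|_\frU$. We call $\sH_{\frX,k}$ a \emph{system}, and we put
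$$\kappa_\frX=\min\{k\ge0\mid\sH_{\frX,k}=\sH_{\frX_0,k}\}.$$
\end{dfn}

If there is a morphism $\frX'\to\frX$ and $k'\ge k$, then $\sH_{\frX',k'}\subset\sH_{\frX,k}$. Since $\sH_{\frX,k}=\sH_{\frX,0}\cap\sH_{\frX_0,k}$, the equality defining $\kappa_\frX$ holds for all $k\ge\kappa_\frX$. By \ref{ideal} it holds when $\vpi^k\in\cI$. Hence $\kappa_\frX\le k_\frX$.

\begin{para}{\it Weights.}
Fix a system $\sH=\sH_{\frX,k}$. Consider the members
$$\sigma(u,t)=\sum\sigma_{\alpha,n}u^\alpha t^n\in\sH(\frU)\quad\text{with}\quad\sigma(u,0)=1,$$
where $t$ is a single variable. Their coefficients $\sigma_{\alpha,n}$ are said to have \emph{weight} $n$, and they form a set $S_n=S_n(\frU)$. Thus $S_0=\{0,1\}$, and an operator may have several weights. By \eqref{leibniz}, an $(n+1)$-fold commutator of $\sigma$ with functions is divisible by $t^{n+1}$. So the elements of $S_n$ have order $\le n$. For an arbitrary $\sigma(u)\in\sH(\frU)$, the substitution $\sigma(tu)$ shows that $\sigma_\alpha\in S_{|\alpha|}$.
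\end{para}

\begin{lemma}\label{relations}
Let $P\in S_a$ and $Q\in S_b$.
\begin{enumerate}
\item[(i)] If the members of $\sH(\frU)$ are integral on $\frV$ and $f\in\cA(\frV)$, then $[P,f]$ lies in the left $\cA(\frV)$-module generated by the $S_i$ with $i<a$.
\item[(ii)] The commutator $[P,Q]$ is a finite sum of products $R\,Q'P'$ with
$$R\in S_{\min(i,j)},\quad Q'\in S_{b-j},\quad P'\in S_{a-i},\qquad 1\le i\le a,\quad 1\le j\le b .$$
If $Q$ has weight $b$ for a system $\sH'\subset\sH$, then the $Q'$ can be taken of weight $b-j$ for $\sH'$.
\item[(iii)] One has $PQ\in S_{a+b}$.
\item[(iv)] For $0<i<a$, the operator $\binom ai P$ is a finite sum of elements of $S_iS_{a-i}$ and of the $S_j$ with $j<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\sigma_{\alpha,a}$ and $Q=\tau_{\beta,b}$, where $\sigma=\sigma(u,s)$ and $\tau=\tau(v,t)$ involve disjoint variables. Part (i) follows from $[\sigma,f]=(\sigma[f]-f)\sigma$, as $s$ divides $\sigma[f]-f$.

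The series $\gamma=\sigma\tau\sigma^{-1}\tau^{-1}\in\sH(\frU)$ equals $1$ for $s=0$ and also for $t=0$. So $\gamma-1$ is divisible by $st$, and its coefficients of bidegree $(i,j)$ in $(s,t)$ lie in $S_i\cap S_j$. Comparing coefficients in $\sigma\tau-\tau\sigma=(\gamma-1)\tau\sigma$ gives (ii).

The product $PQ$ is the coefficient of $u^\alpha v^\beta s^at^{a+b}$ in $\sigma(u,st)\tau(v,t)$, which gives (iii).

For (iv), write $\sigma(u,s+t)=\gamma'\sigma(u,s)\sigma(u,t)$. Again $\gamma'-1$ is divisible by $st$. The coefficient of $u^\alpha s^it^{a-i}$ on the left is $\binom aiP$. On the right, the constant term of $\gamma'$ contributes elements of $S_iS_{a-i}$. A term of bidegree $(i',j')$ with $i',j'\ge1$ contributes elements of $S_{i'}S_{i-i'}S_{a-i-j'}\subset S_{a-j'}$.
\end{proof}

A Hasse--Schmidt derivation has infinitely many coefficients, whose poles may grow arbitrarily fast. For this reason the following localization property needs an argument.

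\begin{prop}\label{approx}
Let $\frU\subset\frX_0$ be affine, $f\in\cO(\frU)$, and let $\frU'\subset\frU$ be the open where $f$ is invertible. Then $S_n(\frU')$ lies in the left $\cA_{\frX_0}(\frU')$-module generated by $S_n(\frU)$.
\end{prop}

We write $B=\cA_{\frX_0}(\frU)$, $B'=\cA_{\frX_0}(\frU')=B\langle1/f\rangle$ and $w=(u,t)$. The first step combines Artin approximation with a form of Eisenstein's theorem on the denominators of algebraic power series.

\begin{aux}\label{eisenstein}
Let $C$ be an algebra of finite type over $\fro/\vpi^N$ and $f\in C$. Let $\Phi$ be a finite family of polynomials over $C$ with $\Phi(0)=0$, and let $Y(w)$ be a zero of $\Phi$ with entries in $tC_f[[w]]$. For each $\ell$ there are $j\ge0$ and a zero $Y'(w)$ of $\Phi$ with entries in $tC[[w]]$ such that $Y'(w)\equiv Y(f^jw)$ in $C_f[[w]]/(w)^\ell$.
\end{aux}

\begin{proof}
Let $H$ be the henselization of the excellent ring $C_f[w]$ along $(w)$. By the Artin--Popescu theorem \cite[Tag 0AH5]{St}, any solution in $C_f[[w]]$ of polynomial equations over $H$ is congruent modulo $(w)^\ell$ to a solution in $H$. Applying this to the equations $\Phi(t\,\cdot)=0$, we may assume that $Y$ has entries in $tH$.

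Let $R=C\oplus\frn$ be the inductive limit of the rings $C[[w_j]]$, $j\ge0$, under the maps $w_j\mapsto fw_{j+1}$. Here $w_j=(u_j,t_j)$ is a copy of $w$, and $\frn$ is the limit of the ideals $(w_j)$. On these ideals the transition map is $f$ times the $C$-linear map $\sum c_\beta w_j^\beta\mapsto\sum f^{|\beta|-1}c_\beta w_{j+1}^\beta$. So $f$ acts bijectively on $\frn$, and $R_f=C_f\oplus\frn$.

The pair $(R,\frn)$ is henselian, being an inductive limit of henselian pairs. By Gabber's criterion \cite[Tag 09XI]{St}, this property depends only on the non-unital ring $\frn$. Hence $(R_f,\frn)$ is henselian, and $w\mapsto w_0$ extends to a map $H\to R_f$. Its composite with the map $R_f\to C_f[[w]]$, $w_j\mapsto f^{-j}w$, is the canonical one, by the universal property of $H$.

The image of $Y$ in $R_f$ has entries in $t_0R_f=\bigcup_jt_jR\subset\frn$. As $\Phi(0)=0$, the value of $\Phi$ at this point, computed in $R$, lies in $\frn$. It vanishes in $R_f$, hence in $R$. Thus for large $j$ our point comes from a zero $Y'(w_j)$ with entries in $t_jC[[w_j]]$, and $Y'(f^{-j}w)=Y(w)$.
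\end{proof}

The second step is Elkik's version of Newton's method \cite{El}. We recall its proof.

\begin{aux}\label{elkik}
There is an integer $c_0\ge0$ with the following property. If $c>c_0$ and $T$ is a complete torsion-free $\fro$-algebra, then every homomorphism of $\fro$-algebras $B\to T/\vpi^{c+c_0}$ is congruent modulo $\vpi^c$ to a homomorphism $B\to T$.
\end{aux}

\begin{proof}
Write $B=\fro\langle y_1,\dots,y_s\rangle/\fra$. Since $U$ is smooth, the differential $\fra/\fra^2\to B^s$ has a left inverse after inverting $\vpi$. Clearing denominators, we find $c_0$ and $\lambda_1,\dots,\lambda_s\in\fra$ such that
$$\sum_i\lambda_i\,\der F/\der y_i\equiv\vpi^{c_0}F\mod\fra^2\qquad(F\in\fra).$$
Suppose that $z\in T^s$ satisfies $\fra(z)\subset\vpi^NT$ with $N>2c_0$. Put $z'=z-\vpi^{-c_0}\lambda(z)$. Then $z'\equiv z\bmod\vpi^{N-c_0}$, and Taylor's formula gives $\fra(z')\subset\vpi^{2N-2c_0}T$. Since $2N-2c_0>N$, the iteration starting at $N=c+c_0$ converges to the required zero of $\fra$.
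\end{proof}

\begin{proof}[Proof of \ref{approx}]
Let $\sigma(u,t)\in\sH(\frU')$ satisfy $\sigma(u,0)=1$, and let $\beta=(\alpha,n)$. Put $J=\ocI(\frU)$. Choose $c>\max(c_0,k)$ with $\vpi^c\in J$, and write
$$C=B/\vpi^{c+c_0}=\fro[y]/(F),$$
where $y$ and $F$ are finite families. Let $G_i\in\fro[y]$ represent the images of generators of $J$. Consider the following equations over $C$ in the unknowns $Y,Z$:
$$F(y+\vpi^kY)=0,\qquad G_i(y+\vpi^kY)=G_i(y)+\sum_lZ_{il}G_l(y).$$
By \ref{ideal} they have a solution with entries in $tC_f[[w]]$ for which $y+\vpi^kY$ is the reduction of $\sigma[y]$. Apply \ref{eisenstein} with some $\ell>|\beta|$. We obtain a homomorphism $\bar\tau:C\to C[[w]]$, $y\mapsto y+\vpi^kY'$. It is the identity modulo $\vpi^kt$, it maps $JC$ into $JC[[w]]$, and over $C_f$ it agrees with $\sum_\gamma f^{j|\gamma|}\sigma_\gamma w^\gamma$ modulo $(w)^\ell$.

By \ref{elkik} there is a homomorphism $\tau':B\to B[[w]]$ congruent to $\bar\tau$ modulo $\vpi^c$. We view it in $\End_\fro(B)[[w]]$. Then $\tau'(u,0)\equiv1\bmod\vpi^c$, so $\tau'(u,0)$ is invertible and defines a ring automorphism of $B[[w]]$. Put
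$$\tau(u,t)=\tau'(u,0)^{-1}\tau'(u,t).$$
This is a Hasse--Schmidt derivation with $\tau(u,0)=1$, still congruent to $\bar\tau$ modulo $\vpi^c$. By the choice of $c$ and by \ref{ideal}, it lies in $\sH(\frU)$. Thus $\tau_\beta\in S_n(\frU)$.

The two ring homomorphisms $B'\to(B'/\vpi^c)[w]/(w)^\ell$ given by $\tau$ and by $\sum f^{j|\gamma|}\sigma_\gamma w^\gamma$ agree on $B$, hence they are equal. It follows that
$$\sigma_\beta\in f^{-j|\beta|}\tau_\beta+\vpi^c\Diff_n(B').$$
Here $c$ can be arbitrarily large, and every submodule of the finite $B'$-module $\Diff_n(B')$ is closed. This proves the proposition.
\end{proof}

\begin{para}\label{sheaves}{\it The sheaves of rings.}
A blow-up $\frY$ is called \emph{$\sH$-stable} if $\sH\subset\sH_{\frY,0}$. For $\sH=\sH_{\frX,k}$ this holds whenever there is a morphism $\frX\to\frY$. On such a $\frY$, let $\sF_n$ be the left $\cA_\frY$-submodule of $\spe_*\sD_{X,n}$ generated by the sets $S_a(\frU)$, for $a\le n$ and all opens $\frU\subset\frX_0$. It is a bimodule by \ref{relations}(i).

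Let $\frU$ be affine and $B=\cA_{\frX_0}(\frU)$. By \ref{approx}, the sets $S_a(\frU)$ with $a\le n$ generate $\sF_n$ over $\pr^{-1}\frU$. They lie in $\Diff_n(B)$, so finitely many of their elements suffice. Therefore \emph{$\sF_n$ is a coherent $\cO_\frY$-module}. If $c\ge k$ and $\vpi^c\in\cI$, then $\exp(p\vpi^ct\delta)\in\sH(\frU)$ for each $\delta\in\Der_\fro(B)$. Hence
\begin{equation}\label{exp}
p\vpi^c\Der_\fro(B)\subset S_1(\frU)\qquad\text{and}\qquad\sF_{1,\Q}=\spe_*\sD_{X,1}.
\end{equation}
We define $\sD^{(m)}_{\frY,\sH}$ as the sheaf of subrings of $\spe_*\sD_X$ generated by $\sF_{p^m}$, and we put
$$\hsD^{(m)}_{\frY,\sH}=\varprojlim_i\sD^{(m)}_{\frY,\sH}/\vpi^i,\qquad\sD^\dagger_{\frY,\sH}=\varinjlim_m\hsD^{(m)}_{\frY,\sH,\Q}.$$
The first of these sheaves acts on $\cA_\frY$, so the second acts on $\cO_{\frY,\Q}$. (We neither claim nor use that this action is always faithful.) For $\frY=\frX$ and $\sH=\sH_{\frX,k}$ we write $\sD^{(k,m)}_\frX$, $\hsD^{(k,m)}_\frX$ and $\sD^\dagger_{\frX,k}$.
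\end{para}

\begin{prop}\label{comparison}
Let $\frX_0$ be smooth and $k\ge\kappa_\frX$. Above a coordinate chart of $\frX_0$, the $\cA_\frX$-module $\sD^{(k,m)}_\frX$ is free with basis $\vpi^{k|\nu|}\der^{\langle\nu\rangle}$. The sheaf $\sD^\dagger_{\frX,k}$ is given by \eqref{HSSformula}. For $k\ge k_\frX$, the sheaves of rings $\hsD^{(k,m)}_{\frX,\Q}$ and $\sD^\dagger_{\frX,k}$ are those of \cite{HSS}.
\end{prop}

\begin{proof}
On a chart, the system $\sH_{\frX,k}=\sH_{\frX_0,k}$ contains
\begin{equation}\label{translation}
T_k(u)=\sum_\nu\vpi^{k|\nu|}\der^{[\nu]}u^\nu .
\end{equation}
Conversely, if $\sigma(u,t)$ belongs to it and $\sigma(u,0)=1$, then $\vpi^kt$ divides $\sigma[x]-x$. By \eqref{taylor}, $\sF_n$ is therefore spanned by the $\vpi^{k|\nu|}\der^{[\nu]}$ with $|\nu|\le n$. On $\frX_0$, the ring generated by $\sF_{p^m}$ has the stated basis by \cite[2.2.4, 2.2.5]{Be}. By \ref{relations}(i), $\sD^{(k,m)}_\frX$ is its span over $\cA_\frX$. The remaining assertions follow because $\cA_\frX/\cO_\frX$ is killed by a power of $\vpi$.
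\end{proof}

\subsection{First properties}

In this subsection $\sH$ is a system and $\frY$ is an $\sH$-stable blow-up. We filter $\sD=\sD^{(m)}_{\frY,\sH}$ by total weight:
$$\sD_n=\sum\sF_{a_1}\cdots\sF_{a_l}\qquad(a_i\le p^m,\quad a_1+\dots+a_l\le n).$$

\begin{prop}\label{noeth}
Each $\sD_n$ is $\cO_\frY$-coherent, and $\sD_{n,\Q}=\spe_*\sD_{X,n}$. For every affine open $\frV\subset\frY$, the ring $\gr\sD(\frV)$ is a commutative $\cO(\frV)$-algebra of finite type. In particular $\sD(\frV)$ is noetherian.
\end{prop}

\begin{proof}
Since the $\sF_a$ are bimodules, a product $\sF_{a_1}\cdots\sF_{a_l}$ is generated as a left module by the products of left generators of the factors. So $\sD_n$ is coherent, and the formula for $\sD_{n,\Q}$ follows from \eqref{exp}. In \ref{relations}(ii) with $a,b\le p^m$, each of the three factors has weight $\le p^m$, and their total weight is $a+b-\max(i,j)<a+b$. Together with \ref{relations}(i), this shows that $\gr\sD$ is commutative. It is generated by its part of degree $\le p^m$, which is coherent. Finally, $\Gamma(\frV,-)$ is exact on coherent sheaves and commutes with filtered inductive limits.
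\end{proof}

\begin{para}\label{berthelot}
We may now use the following results of Berthelot \cite[3.3.4, 3.3.9--3.3.11, 3.4.4--3.4.6]{Be}. They hold for any sheaf of $\fro$-algebras $\sD\supset\cO_\frY$ which is an increasing union of coherent $\cO_\frY$-modules and has noetherian rings of sections over affine opens.
\begin{enumerate}
\item[(i)] The sheaves $\hsD$ and $\hsD_\Q$ are coherent. For $\frV$ affine, $\hsD(\frV)$ is the completion of $\sD(\frV)$, and it is noetherian.
\item[(ii)] On an affine open, coherent modules over $\hsD$ or $\hsD_\Q$ have no higher cohomology, and global sections identify them with finitely generated modules.
\item[(iii)] A coherent $\hsD$-module $\sM$ is complete, and $\sM/\vpi\sM$ is quasi-coherent on the special fibre. On any open of $\frY$, a coherent $\hsD_\Q$-module has the form $\sM_\Q$ with $\sM$ coherent and torsion-free.
\end{enumerate}
\end{para}

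The next proposition treats changes of $m$, of $k$ and of $\frX$ at the same time.

\begin{prop}\label{flat}
Let $\sH'\subset\sH$ be systems and $m'\le m$. The homomorphisms
$$\hsD^{(m')}_{\frY,\sH',\Q}\to\hsD^{(m)}_{\frY,\sH,\Q}\qquad\text{and}\qquad\sD^\dagger_{\frY,\sH'}\to\sD^\dagger_{\frY,\sH}$$
are left and right flat.
\end{prop}

\begin{proof}
Flatness passes to filtered inductive limits. So it suffices to treat the first map on sections over a small affine $\frV$, lying above an affine $\frU\subset\frX_0$. Put
$$B=\cA_\frY(\frV),\qquad D'=\sD^{(m')}_{\frY,\sH'}(\frV)\subset D=\sD^{(m)}_{\frY,\sH}(\frV).$$
The ring $D$ is generated by $B$ and the sets $S_a=S_a(\frU)$ with $a\le p^m$. Likewise $D'$ is generated by $B$ and the corresponding sets $S'_b$ with $b\le p^{m'}$. We have $D'_\Q=D_\Q$. Both rings are separated, because they act faithfully on $B$.

Let $h$ be a central variable, and let $R\subset D[h]$ be the subring generated by $B$, $h$, these $S'_b$ and these $h^aS_a$. Then $R=\bigoplus_jG_jh^j$ for an exhaustive ring filtration $D'=G_0\subset G_1\subset\cdots$ of $D$.

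We claim that $R$ is noetherian. Filter it by giving weight $0$ to $B$ and $h$, weight $b$ to $S'_b$, and weight $a$ to $h^aS_a$. For $P\in S_a$ and $Q\in S'_b$, Lemma \ref{relations}(ii) writes $[h^aP,Q]$ as a sum of elements of
$$h^{i-l}\,(h^lS_l)\,S'_{b-j}\,(h^{a-i}S_{a-i}),\qquad l=\min(i,j),\quad i,j\ge1 .$$
These have weight $<a+b$ in $R$. The same lemma applies in the same way to the other pairs of generators. So $\gr R$ is commutative. It is of finite type over $B$, because each $S_a$ and each $S'_b$ spans a finite $B$-module. This proves the claim. It follows that $\gr^GD=R/hR$ is noetherian.

Inside $\widehat{D'}_\Q$ put $E_j=\widehat{D'}+G_j$ and $E=\bigcup_jE_j=\widehat{D'}+D$. For $P\in G_j$ choose $c$ with $\vpi^cP\in D'$. Since $\widehat{D'}=D'+\vpi^c\widehat{D'}$, both $P\widehat{D'}$ and $\widehat{D'}P$ lie in $E_j$. Thus $E$ is a filtered ring. From $\widehat{D'}\cap D'_\Q=D'$ we get $E_j/E_{j-1}=G_j/G_{j-1}$ for $j\ge1$. The part of positive degree of $\gr E$ is therefore noetherian, on either side, over the subring $\gr^GD$. The quotient of $\gr E$ by this ideal is the noetherian ring $\widehat{D'}$. Hence $\gr E$ and $E$ are noetherian, and $\widehat E$ is flat over $E$ on both sides \cite[3.2.3]{Be}.

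Finally, $\vpi$ acts bijectively on $E/D=\widehat{D'}/D'$, so $\widehat E=\widehat D$. Since $E_\Q=\widehat{D'}_\Q$, the proposition follows.
\end{proof}

Let $\sE$ be a coherent sheaf of rings on an open $\frW$ of a blow-up, and let $E=\sE(\frW)$. We say that \emph{Theorems A and B hold} for $\sE$ on $\frW$ if $E$ is left coherent, coherent $\sE$-modules have no higher cohomology on $\frW$, and $\Gamma(\frW,-)$ and $\sE\otimes_E-$ are quasi-inverse equivalences between coherent $\sE$-modules and finitely presented $E$-modules.

\begin{lemma}\label{formal}
Theorems A and B hold as soon as $H^q(\frW,\sE)=0$ for $q>0$ and every coherent $\sE$-module is generated by finitely many global sections.
\end{lemma}

\begin{proof}
A coherent module $\sM$ fits into an exact sequence $0\to\sN\to\sE^r\to\sM\to0$ with $\sN$ coherent. Then $H^q(\sM)=H^{q+1}(\sN)$ for $q>0$. Descending induction from $q>\dim\frW$ gives the vanishing. So $\Gamma$ is exact on coherent modules, and each of them has a global finite presentation. This reduces the bijectivity of the two adjunction maps to the case of $\sE$ and $E$. The kernel of a map $E^r\to E$ is the module of sections of a coherent module, so it is finitely generated.
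\end{proof}

\begin{thm}\label{localAB} {\rm (Coherence and local Theorems A and B)}
The sheaves $\hsD^{(m)}_{\frY,\sH,\Q}$ and $\sD^\dagger_{\frY,\sH}$ are coherent, and Theorems A and B hold for them on every affine open. In particular this applies to $\hsD^{(k,m)}_{\frX,\Q}$ and $\sD^\dagger_{\frX,k}$ for all $k\ge0$.
\end{thm}

\begin{proof}
At finite level this is \ref{berthelot}. Write $\sD^\dagger=\sD^\dagger_{\frY,\sH}$. A map $(\sD^\dagger)^r\to\sD^\dagger$ on an open subset is defined at some level $m$. By \ref{flat}, its kernel is obtained from the kernel at level $m$ by extension of scalars. So $\sD^\dagger$ is coherent.

Since the underlying spaces are noetherian, cohomology commutes with the limit over $m$, and every coherent $\sD^\dagger$-module comes by extension of scalars from a coherent module at some finite level \cite[3.6.2]{Be}. Thus the hypotheses of \ref{formal} pass from the finite levels to $\sD^\dagger$.
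\end{proof}

\subsection{The invariance theorem}

Let $\pi:\frY'\to\frY$ be a morphism of $\sH$-stable blow-ups. Let $\sE$ be $\hsD^{(m)}_{\frY,\sH,\Q}$ or $\sD^\dagger_{\frY,\sH}$, and let $\sE'$ be the corresponding sheaf on $\frY'$. The inclusion $\sD^{(m)}_{\frY,\sH}\subset\pi_*\sD^{(m)}_{\frY',\sH}$ induces a ring homomorphism $\sE\to\pi_*\sE'$. For an $\sE$-module $\sM$ we put $\pi^!\sM=\sE'\otimes_{\pi^{-1}\sE}\pi^{-1}\sM$.

\begin{thm}\label{invariance}
One has $\pi_*\sE'=\sE$, and $R^q\pi_*\sM=0$ for all coherent $\sE'$-modules $\sM$ and all $q>0$. The functors $\pi_*$ and $\pi^!$ are quasi-inverse equivalences between coherent $\sE'$-modules and coherent $\sE$-modules.
\end{thm}

\begin{proof}
Let $\frV=\Spf R\subset\frY$ be small and $\frW=\pi^{-1}\frV$. We will show that $\sE'(\frW)=\sE(\frV)$ and that $\sE'$ satisfies the hypotheses of \ref{formal} on $\frW$. This gives the first two assertions. It also shows that coherent $\sE'$-modules have finite presentations on $\frW$. Since $\pi_*$ is exact on coherent modules and $\pi^!$ is right exact, both functors then preserve coherence, and both adjunction maps are bijective.

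As in the proof of \ref{localAB}, it is enough to work at a finite level $m$. Write $\sD'=\sD^{(m)}_{\frY',\sH}|_\frW$ and $D=\sD^{(m)}_{\frY,\sH}(\frV)$, with their weight filtrations.

The morphism $\pi$ is the blow-up of the ideal generated on $\frY$ by a centre of $\frY'$. So $\frW$ is the completion of a projective $R$-scheme $Z$ with an ample sheaf $\cO(1)$ which is an ideal containing a power of $\vpi$. By construction $\gr\sD'$ is a quotient of $\cA_{\frY'}|_\frW\otimes_R\gr D$. Let $\sG$ be a graded $\gr\sD'$-module with $\cO$-coherent graded pieces which is generated in degree $0$. By the existence and comparison theorems \cite[4.1.7, 5.1.4]{EGA}, applied to each graded piece, $\sG$ comes from a coherent sheaf on $Z\otimes_R\gr D$ with the same cohomology. This scheme is projective over the noetherian ring $\gr D$. Serre's theorems therefore give:
\begin{enumerate}
\item[($\alpha$)] each $H^q(\frW,\sG)$ is a finitely generated $\gr D$-module;
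\item[($\beta$)] $H^1(\frW,\sG(b))=0$ for large $b$, where $\sG(b)=\cO(b)\otimes_{\cO}\sG$.
\end{enumerate}

\vskip5pt

{\it Step 1: the cohomology of $\hsD'_\Q$.} The sheaf $\sR=\bigoplus_n\sD'_nh^n$ is a graded right module over $\widetilde D=\bigoplus_nD_nh^n$. The exact sequence
$$0\to\sR\xrightarrow{h}\sR\to\gr\sD'\to0$$
embeds $H^q(\frW,\sR)/h$ in $H^q(\frW,\gr\sD')$. By ($\alpha$) and induction on the degree, $H^q(\frW,\sR)$ is finitely generated over $\widetilde D$. Setting $h=1$, we see that $H^q(\frW,\sD')$ is a finitely generated right $D$-module.

Let $C^\bullet$ be the alternating \v Cech complex of $\sD'$ for a finite affine covering of $\frW$, augmented by $D$ in degree $-1$. We have just seen that its cohomology is finitely generated over $D$. By \ref{noeth}, $C^\bullet_\Q$ is the augmented \v Cech complex of $\bigcup_n\sD_{X,n}$ for a covering of the affinoid $V$. It is exact by Tate's acyclicity theorem. So a single power $\vpi^c$ kills the cohomology of $C^\bullet$.

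Since $C^\bullet$ is torsion-free, $\vpi^{2c}$ kills the cohomology of every $C^\bullet/\vpi^i$. By the Milnor sequence, $\vpi^{4c}$ kills the cohomology of the completion of $C^\bullet$. By \ref{berthelot}(i) this completion is the \v Cech complex of $\hsD'$, augmented by $\widehat D$. Using \ref{berthelot}(ii), we conclude that $\hsD'_\Q(\frW)=\widehat D_\Q$ and $H^q(\frW,\hsD'_\Q)=0$ for $q>0$.

\vskip5pt

{\it Step 2: global generation.} By \ref{berthelot}(iii) it suffices to treat $\sM_\Q$, where $\sM$ is a torsion-free coherent $\hsD'$-module. The quasi-coherent sheaf $\sN=\sM/\vpi\sM$ is the union of its $\cO$-coherent subsheaves. One of them, say $\sN'$, generates $\sN$ over $\sD'$. Filter $\sN$ by the coherent sheaves $\sD'_n\sN'$ and apply ($\beta$) to $\gr\sN$. We find $b$ such that $H^1(\frW,\sN(b))=0$ and such that $\sN'(b)$ is generated by finitely many global sections. The exact sequences
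$$0\to\sN(b)\to\sM(b)/\vpi^{i+1}\to\sM(b)/\vpi^i\to0$$
allow us to lift these sections to the complete sheaf $\sM(b)$. This gives an $\cO$-linear map $\cO(-b)^r\to\sM$. Its image generates $\sM$ over $\hsD'$, by Nakayama's lemma. Since $\cO(-b)_\Q\simeq\cO_\Q$, the module $\sM_\Q$ is generated by $r$ global sections.
\end{proof}

\begin{cor}\label{globalAB}
Let $k\ge0$ be arbitrary, and let $\pi:\frX'\to\frX$ be a morphism of blow-ups.
\begin{enumerate}
\item[(i)] The sheaf of rings $\pi_*\sD^\dagger_{\frX',k}$ is coherent, and $\pi_*$ is an equivalence from coherent $\sD^\dagger_{\frX',k}$-modules to coherent $\pi_*\sD^\dagger_{\frX',k}$-modules. The higher direct images of coherent modules vanish.
\item[(ii)] There is a canonical flat homomorphism $\pi_*\sD^\dagger_{\frX',k}\to\sD^\dagger_{\frX,k}$. It is an isomorphism if $\sH_{\frX',k}=\sH_{\frX,k}$, and in particular if $k\ge\kappa_{\frX'}$.
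\item[(iii)] {\rm (Global Theorems A and B)} If $\frX_0$ is affine, Theorems A and B hold for $\sD^\dagger_{\frX,k}$ on $\frX$.
\end{enumerate}
The same is true for the sheaves $\hsD^{(k,m)}_{\frX,\Q}$.
\end{cor}

\begin{proof}
Put $\sH'=\sH_{\frX',k}$. Both $\frX'$ and $\frX$ are $\sH'$-stable, so $\pi_*\sD^\dagger_{\frX',k}=\sD^\dagger_{\frX,\sH'}$ by \ref{invariance}. Now (i) follows from \ref{localAB} and \ref{invariance}, and (ii) follows from \ref{flat} and the inclusions $\sH'\subset\sH_{\frX,k}\subset\sH_{\frX_0,k}$. For (iii), apply \ref{invariance} to $\pr$ and $\sH=\sH_{\frX,k}$, and then \ref{localAB} to $\sD^\dagger_{\frX_0,\sH}$. The proof at finite level is identical.
\end{proof}

\section{The optimal congruence level and coadmissible modules}

\subsection{The converse of the invariance theorem}

We will evaluate Hasse--Schmidt derivations at points of the open unit polydisc. This requires a bound for denominators.

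\begin{lemma}\label{denominators}
Let $\sH$ be a system, $\frU\subset\frX_0$ an affine open, $D^{(m)}=\sD^{(m)}_{\frX_0,\sH}(\frU)$ and $q_n=\lfloor n/p^m\rfloor$. Then $q_n!\,S_n(\frU)\subset D^{(m)}$ for all $n$.
\end{lemma}

\begin{proof}
This is clear for $n\le p^m$. Let $n>p^m$. By induction and \ref{relations}(iv), it suffices to find $0<i<n$ such that $\binom ni$ divides, in $\Z_p$, the two integers $q_n!/(q_i!\,q_{n-i}!)$ and $q_n!/q_{n-1}!$. If $n$ is not a power of $p$, take $i=p^{v_p(n)}$. Then $\binom ni$ is a unit. If $n=p^s$, take $i=p^{s-1}$. Then $\binom ni$ has valuation $1$, and the two integers are $\binom{p^{s-m}}{p^{s-m-1}}$ and $p^{s-m}$. Both are divisible by $p$.
\end{proof}

Let $\sigma(u_1,\dots,u_r)$ be integral on an affine open $\frU\subset\frX_0$. For $z\in U(\bar L)$ and $a\in\bar\frm^r$ we define a point $a*z\in U(\bar L)$ by
\begin{equation}\label{orbit}
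g(a*z)=\sum_\alpha a^\alpha\,\sigma_\alpha(g)(z)\qquad(g\in\cO(U)).
\end{equation}

\begin{lemma}\label{stable}
Let $V\subset U$ be an affinoid subdomain. The coefficients of $\sigma$ preserve $\cO(V)^\circ$ if and only if $a*z\in V(\bar L)$ for all $z\in V(\bar L)$ and $a\in\bar\frm^r$.
\end{lemma}

\begin{proof}
If they preserve $\cO(V)^\circ$, then \eqref{orbit} converges for all $g\in\cO(V)$ and defines a point of $V$. Conversely, let $\mathbb B$ be the closed polydisc of a radius $\rho<1$ in $|\bar L^\times|$. The morphism $\mathbb B\times V\to U$, $(a,z)\mapsto a*z$, factors through $V$ by the universal property of affinoid subdomains. We obtain a homomorphism $\cO(V)\to\cO(\mathbb B\times V)\subset\cO(V)[[u]]$. It agrees with $g\mapsto\sigma[g]$ on $\cO(U)$. Since $V\to U$ is a monomorphism, the two maps agree modulo every power of $(u)$, so they are equal. Pull-back does not increase supremum norms. Hence $|\sigma_\alpha(g)|\rho^{|\alpha|}\le|g|$ for all $g\in\cO(V)$, and we let $\rho$ tend to $1$.
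\end{proof}

\begin{thm}\label{sharp}
Let $\pi:\frX'\to\frX$ be a morphism of blow-ups and $k\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sH_{\frX',k}=\sH_{\frX,k}$.
\item[(b)] The map $\pi_*\sD^\dagger_{\frX',k}\to\sD^\dagger_{\frX,k}$ is an isomorphism, so that $\pi_*$ is an equivalence between coherent modules over $\sD^\dagger_{\frX',k}$ and over $\sD^\dagger_{\frX,k}$.
\item[(c)] There is an $\cO_{\frX',\Q}$-module $\sM$, having $\cO_{\frX',\Q}$ as a direct summand, on which the action of $\pi^{-1}\cO_{\frX,\Q}$ extends to an action of $\pi^{-1}\sD^\dagger_{\frX,k}$.
\end{enumerate}
For $\frX=\frX_0$ these conditions hold if and only if $k\ge\kappa_{\frX'}$.
\end{thm}

\begin{proof}
Condition (a) implies (b) by \ref{globalAB}, and (b) implies (c) with $\sM=\cO_{\frX',\Q}$.

Assume (c). Let $\frU\subset\frX_0$ be affine and $\sigma\in\sH_{\frX,k}(\frU)$. Let $\frV\subset\frX'$ be an affine open above $\frU$. We have to show that $\sigma$ is integral on $\frV$, and we use \ref{stable}. So let $z\in V(\bar L)$ and $a\in\bar\frm^r$ be defined over a finite extension $L'$ of $L$. Put $A=\cO(U)\otimes_LL'$ and $M=\sM(\frV)\otimes_LL'$. For $y\in U(L')$ let $\frn_y\subset A$ be the corresponding maximal ideal. Then
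\begin{equation}\label{support}
y\in V(L')\iff\frn_yM\ne M .
\end{equation}
Indeed, $\frn_y$ generates a proper ideal of $\cO(V)\otimes_LL'$ exactly when $y\in V(L')$, and $M$ is a module over this ring with a free direct summand of rank one.

Choose $m$ with $|a_i|<|p|^{1/p^m}$ for all $i$, and let $D^{(m)}$ be as in \ref{denominators} for $\sH=\sH_{\frX,k}$. The Banach algebra $E=\widehat{D^{(m)}}_\Q\otimes_LL'$ maps to $\sD^\dagger_{\frX,k}(\pr^{-1}\frU)\otimes_LL'$. So it acts on $M$, and this extends the action of $A$. Since $v_p(q_n!)\le n/p^m$, Lemma \ref{denominators} shows that $P=\sum_\alpha a^\alpha\sigma_\alpha$ converges in $E$. The same holds for $\sigma^{-1}$, so $P$ is a unit of $E$.

By \eqref{leibniz}, conjugation by $P$ induces the automorphism $g\mapsto\sum a^\alpha\sigma_\alpha(g)$ of $A$. By \eqref{orbit} it carries $\frn_{a*z}$ onto $\frn_z$. Hence
$$P\cdot\frn_{a*z}M=\frn_zM\neq M .$$
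As $P$ acts bijectively on $M$, we get $\frn_{a*z}M\ne M$. By \eqref{support}, $a*z\in V(L')$.
\end{proof}

\begin{cor}\label{smoothcase}
Let $\frX_0$ be smooth, let $\frX$ be the blow-up of $\cI$, and let $k\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $k\ge\kappa_\frX$.
\item[(b)] On each coordinate chart, all the operators $\vpi^{k|\nu|}\der^{[\nu]}$ preserve the integral closure $\ocI$.
\item[(c)] Any two points of $\frX_0(\bar\fro)$ which are congruent modulo $\vpi^k\bar\frm$ have the same specialization in $\frX$.
\item[(d)] The $\cO_{\frX,\Q}$-module structure of the sheaf \eqref{HSSformula} comes from a ring structure for which the natural maps from $\cO_{\frX,\Q}$ and $\pr^{-1}\sD^\dagger_{\frX_0,k}$ are ring homomorphisms.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{taylor} and \eqref{translation}, the coefficients of the members of $\sH_{\frX_0,k}$ span the same module as the coefficients of $T_k$. By \ref{ideal}, both (a) and (b) therefore say that $T_k$ is integral on $\frX$ above each affine chart. For $\sigma=T_k$, the point $a*z$ has the same reduction as $z$ and has coordinates $x(z)+\vpi^ka$. As the coordinates are \'etale, these points are exactly the ones congruent to $z$ modulo $\vpi^k\bar\frm$. Applying \ref{stable} to all affine opens of $\frX$ above the chart, we see that $T_k$ is integral if and only if (c) holds there.

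Finally, (a) implies (d) by \ref{comparison}. The map $P\mapsto P(1)$ makes $\cO_{\frX,\Q}$ a direct summand of \eqref{HSSformula}. So (d) implies (a) by \ref{sharp}.
\end{proof}

\subsection{Coadmissible modules}

Put $\sD_{\frX,\infty}=\varprojlim_k\sD^\dagger_{\frX,k}$. For an open $\frV\subset\frX$, let $\cC_\frV$ be the category of families $(\sM_k)_{k\ge0}$ of coherent $\sD^\dagger_{\frX,k}|_\frV$-modules with isomorphisms
$$\sD^\dagger_{\frX,k}\otimes_{\sD^\dagger_{\frX,k+1}}\sM_{k+1}\simeq\sM_k .$$
For Fr\'echet--Stein algebras and their coadmissible modules we refer to \cite[\S3]{ST}.

\begin{prop}\label{coadm}
Up to equivalence, $\cC_\frX$ does not depend on the blow-up $\frX$. Suppose that $\frV\subset\frX$ is affine, or that $\frV=\frX$ and $\frX_0$ is affine. Then $\sD_{\frX,\infty}(\frV)$ is a Fr\'echet--Stein algebra, and $(\sM_k)\mapsto\varprojlim_k\sM_k(\frV)$ is an equivalence from $\cC_\frV$ to its category of coadmissible modules.
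\end{prop}

\begin{proof}
A family is determined by its terms with large $k$. For these the functors $\pr^!$ are equivalences by \ref{invariance}, and they commute with extension of scalars. This proves the first assertion.

Let $e$ be the absolute ramification index of $L$ and $k\ge k_\frX$. Let $\frU\subset\frX_0$ be affine, $B=\cA_{\frX_0}(\frU)$ and $\sigma\in\sH_{\frX,k+2e}(\frU)$. The coefficients of $\log\sigma$ are derivations, and they lie in $p^2\vpi^k\Der_\fro(B)$. Since $p^n/n!\in\Z_p$, the coefficients of $\sigma=\exp(\log\sigma)$ lie in the $\fro$-algebra generated by $p\vpi^k\Der_\fro(B)$. With \eqref{exp} we get, above $\frU$ and for all $m$,
\begin{equation}\label{interleave}
\sD^{(k+2e,m)}_\frX\subset\cA_\frX\bigl[p\vpi^k\Der_\fro(B)\bigr]\subset\sD^{(k,0)}_\frX .
\end{equation}
So the projective systems $(\sD^\dagger_{\frX,k})_k$ and $(\hsD^{(k,0)}_{\frX,\Q})_k$ are equivalent. We may use the second one in the definitions of $\sD_{\frX,\infty}$ and $\cC_\frV$.

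By \ref{berthelot} and \ref{invariance}, the rings $\hsD^{(k,0)}_{\frX,\Q}(\frV)$ are noetherian Banach algebras in which $\sD_X(V)$ is dense. By \ref{localAB} and \ref{globalAB}, their finitely generated modules correspond to coherent sheaves, compatibly with extension of scalars. In particular the transition maps are flat, by \ref{flat}. The remaining assertions follow.
\end{proof}

For small $\frV$, the sections of the middle term of \eqref{interleave} form the image of the enveloping algebra of a Lie lattice. So $\sD_{\frX,\infty}(\frV)$ is the algebra of differential operators of infinite order on $V$ from \cite{AW1,Bo}, whose Fr\'echet--Stein property is proved there. What \ref{coadm} adds is that every formal model presents this algebra by rings of arithmetic differential operators.

\subsection{Examples}

\begin{para}\label{ex_gap}{\it The difference between $\kappa_\frX$ and $k_\frX$.}
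Let $n\ge1$ and $\frX_0=\Spf\fro\langle x\rangle$, and let $\frX$ be the blow-up of $(x^{n+1},\vpi^n)$. We claim that $\kappa_\frX=1$ and $k_\frX=n$. Normalize the valuation by $v(\vpi)=1$ and put $\lambda=n/(n+1)$.

The specialization of $z\in\bar\fro$ is given by the reductions of $z$ and of $[z^{n+1}:\vpi^n]$. Suppose that $v(z-z')>1$. Then either $v(z),v(z')>1$, or $z'/z\in1+\bar\frm$. In both cases the specializations agree. On the other hand, $0$ and a point of valuation $\lambda$ have different specializations. So $\kappa_\frX=1$ by \ref{smoothcase}.

Now let $I\ni\vpi^k$ be any ideal with blow-up $\frX$. For $r\ge0$ put
$$\phi(r)=\min\Bigl\{v(c_j)+jr\ \Big|\ j\ge0,\ \sum_ic_ix^i\in I\Bigr\}\le k .$$
This is a minimum of finitely many functions $a+br$ with integers $a,b\ge0$. The annulus $0<v(x)<\lambda$ specializes to a single point of $\frX$, and so does the disc $v(x)>\lambda$. Near such a point $I\cO_\frX$ is generated by one element of $I$. On the corresponding annulus or disc, this element has no zeros and dominates all elements of $I$. Hence $\phi(r)=a+br$ on $[0,\lambda]$, and $\phi$ is a constant $a'\in\Z$ on $[\lambda,\infty)$.

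If $b=0$, then $I$ is generated by $\vpi^a$ near the origin. This is impossible, because $\pr$ is not an isomorphism there. So $b\lambda=a'-a$ is a positive integer, which forces $b\ge n+1$. Therefore $k\ge a'\ge n$.
\end{para}

\begin{para}{\it Semistable models of the projective line.}
Suppose that the residue field is finite. Let $\frX_n$ be the model of \cite{PSS}, obtained from $\mathbb P^1$ by blowing up, $n$ times in succession, all rational smooth points of the special fibre. In the standard coordinates, the fibres of its specialization map are unions of open discs of radius $|\vpi|^n$, while $0$ and $\vpi^n$ lie in different fibres. By \ref{smoothcase}, $\kappa_{\frX_n}=n$. So the range $k\ge n$ used in \cite{PSS} is optimal.
\end{para}

\begin{para}\label{ex_log}{\it Logarithmic operators.}
Let $\frX=\frX_0$ be strictly semistable and $k=0$. Locally $\frX_0$ is \'etale over
$$\Spf\,\fro\langle x_0,\dots,x_s,x_{s+1}^{\pm1},\dots,x_d^{\pm1}\rangle/(x_0\cdots x_s-\vpi).$$
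The functions $x_1,\dots,x_d$ are invertible \'etale coordinates on the generic fibre. By \ref{norm}(ii) and \eqref{taylor}, $\sF_n$ lies in the span of the $x^\nu\der^{[\nu]}$ with $|\nu|\le n$. Equality holds, because these operators are coefficients of the integral Hasse--Schmidt derivation given by
$$x_i\mapsto x_i(1+u_i)\quad(1\le i\le d),\qquad x_0\mapsto x_0\prod_{i=1}^s(1+u_i)^{-1}.$$
Thus $\sD^{(0,m)}_{\frX_0}$ is the sheaf of logarithmic differential operators of level $m$ of \cite{Mo}. If $\frX'$ is the blow-up of an ideal which is locally generated by monomials in the $x_i$, then $\kappa_{\frX'}=0$ by \ref{norm}(ii) and \ref{ideal}. For these blow-ups the invariance theorem holds at every congruence level.
\end{para}

\begin{para}{\it Below the threshold.}
Let $\frX$ be the blow-up of $\cI=(x,\vpi)$ in $\Spf\fro\langle x\rangle$, and let $k=0<\kappa_\frX=1$. By \ref{ideal}, a Hasse--Schmidt derivation which is integral on $\frX_0$ lies in $\sH_{\frX,0}$ if and only if $\sigma[x]-x\in\cI[[u]]$. Using \eqref{taylor} and the maps $x\mapsto x+xt$ and $x\mapsto x+\vpi t$, we find
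$$\sF_n=\sum_{j\le n}\cI^j\cO_\frX\,\der^{[j]} .$$
So $\sD^\dagger_{\frX,0}$ is the sheaf of logarithmic arithmetic differential operators of the semistable model $\frX$. By \ref{globalAB}, Theorems A and B hold for it on all of $\frX$, whereas \eqref{HSSformula} is not a sheaf of rings in this case.
\end{para}

\end{document}
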